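# Interactive Robust Inference under Information Constraints: Θ(log log d) Rounds Are Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study learning and testing under communication and local privacy constraints when the data is only close to the model in total variation distance. The model is a $d$-dimensional Gaussian with identity covariance and unknown mean. With polynomially many users, we show that the best error attainable in $r$ rounds of interaction is $d^{2^{-\Theta(r)}}$, up to logarithmic factors. It is $d^{1/2}$ for one round and $d^{1/4}$ for two. For dimension-free error, $\Theta(\log\log d)$ rounds are necessary and sufficient. For fixed $r$, the lower bound persists with $\exp(d^{\Omega(1)})$ users who each send $d^{\Omega(1)}$ bits in every round. The upper bounds need a single private bit from each user.

## I. Introduction

In distributed inference, each user holds one sample and may reveal little about it, because of limited bandwidth or privacy. A protocol can try to compensate by choosing later questions in light of earlier answers. Acharya, Canonne, Liu, Sun and Tyagi [1] asked whether this helps for learning and testing in total variation distance. For discrete distributions under these two constraints, they showed that sequential interaction does not. A similar picture holds for Gaussian mean estimation [2].

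A Gaussian model, however, is rarely exact. The natural requirement in total variation distance is to succeed whenever the data distribution is close to the model. This leads to the following question.

> *When the model holds only approximately, does interactivity help, and how many rounds of it are needed?*

We answer this for the basic problem of high-dimensional robust statistics, that of estimating a Gaussian mean. Interaction gives a superpolynomial saving in users, and no constant number of rounds captures all of its benefit. The right number of rounds is $\Theta(\log\log d)$.

### A. The setting

There are $n$ users holding independent samples from a distribution $p$ on $\mathbb R^d$. We are promised that
$$d_{\rm TV}(p,G)\le\varepsilon,\qquad G=N(\mu,I_d),\qquad |\mu|\le\sqrt d,$$
where $|\cdot|$ is the Euclidean norm. Our lower bounds hold even if $p=(1-\varepsilon)G+\varepsilon B$ for some distribution $B$.

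As in [1], a constraint is a family $\mathcal W$ of channels with countable output alphabets. We measure it by
$$\Lambda=\sup_{W\in\mathcal W}\ \sum_y\sup_x W(y\mid x),$$
whose logarithm is the maximal leakage [3].

- **Communication constraints.** Channels with $\ell$-bit outputs have $\Lambda\le2^\ell$.
- **Local privacy constraints.** Channels that are $\varrho$-locally differentially private ($\varrho$-LDP) have $\Lambda\le e^\varrho$.

In an **$r$-round protocol**, every user may send one message in every round. The channel may depend on public coins and on all messages from earlier rounds. One-round protocols are the public-coin noninteractive protocols. A protocol is **sequential** if each user speaks only once.

We consider two tasks.

- **Robust learning.** Output $\hat\mu$ with $|\hat\mu-\mu|$ small. This controls $d_{\rm TV}(N(\hat\mu,I),p)\le\varepsilon+|\hat\mu-\mu|$.
- **Robust testing.** Decide whether $\mu=0$ or $|\mu|\ge\Delta$.

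### B. Our results

Table I summarizes the bounds for learning.

**Table I.** Error for fixed $\varepsilon$ and $n=\mathrm{poly}(d)$, under one-bit or $1$-LDP constraints. Polylogarithmic factors are omitted in the first three rows.

| Rounds | Lower bound | Upper bound |
|---|---|---|
| $1$ | $d^{1/2}$ | $d^{1/2}$ |
| $2$ | $d^{1/4}$ | $d^{1/4}$ |
| $r$ | $d^{2^{-r}}$ | $d^{2^{-r/25}}$ |
| $O(\log\log d)$ | | $O(\varepsilon\sqrt{\log(1/\varepsilon)})$ |

For a sufficiently large absolute constant $C_0$, put
$$\kappa=C_0\,r^9\varepsilon^{-2}\log^7(2nr\Lambda).$$

**Learning.** Our first result holds for every constraint family.

**Theorem 1.** *Let $\varepsilon\in(0,1/2]$ and $\Delta=(\kappa d)^{2^{-r}}/\kappa$, and suppose $\Delta\ge1$. For every $r$-round protocol there is an instance on which $|\hat\mu-\mu|\ge\Delta$ with probability at least $2/5$.*

For $r=1$, the bound is $\Omega(\varepsilon\sqrt d/\log^{7/2}(2n\Lambda))$. Without interaction, the coordinatewise median is therefore optimal up to logarithmic factors. Our second result shows how fast interaction improves on it.

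**Theorem 2.** *Let $\varepsilon\le1/100$ and $\varrho\le1$. The following errors are achieved with probability $99/100$ by sequential protocols in which $\mathrm{poly}(d/\varepsilon)/\varrho^2$ users each send one $\varrho$-LDP bit.*

1. *$O(\varepsilon\sqrt d)$ in one round, and $O(d^{1/4})$ in two rounds.*
2. *$O(\sqrt r+d^{2^{-r/25}})$ in $r$ rounds.*
3. *$O(\varepsilon\sqrt{\log(1/\varepsilon)})$ in $O(\log\log d)$ rounds, provided $d$ is large and $\varepsilon\ge(\log d)^{-c}$. Here $c>0$ is an absolute constant.*

**Corollary 3.** *Fix a sufficiently small $\varepsilon>0$. Under one-bit or $1$-LDP constraints, with $\mathrm{poly}(d)$ users, $\Theta(\log\log d)$ rounds are necessary and sufficient to output a distribution within total variation distance $0.4$ of $p$.*

*Proof.* Sufficiency is Theorem 2(3). If $r\le\log_2\log d-2\log_2\log\log d$, then $\Delta\to\infty$ in Theorem 1. Its proof gives two indistinguishable instances that are $\varepsilon$-close to Gaussians with means $2\Delta$ apart. These instances are at distance more than $0.8$, so no output is within $0.4$ of both. ∎

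**Testing.** Deciding whether the mean vanishes needs as many rounds as learning it, up to a constant factor.

**Theorem 4.** *Let $\varepsilon\in(0,1/2]$ and $\Delta=d^{2^{-r-2}}/\kappa$, and suppose $\Delta\ge1$. No $r$-round protocol distinguishes $\mu=0$ from $|\mu|\ge\Delta$ with probability $2/3$.*

Any learner gives a tester, so Theorem 2 supplies the corresponding upper bounds.

**A separation.** Fix $\varepsilon\le1/100$ and $r$. By Theorem 1, error $d^{2^{-r-1}}$ in $r$ rounds requires $n\Lambda\ge\exp(d^{\Omega(2^{-r})})$. By Theorem 2, polynomially many one-bit users achieve this error in $25(r+2)$ rounds. The hierarchy of rounds is thus infinite, with superpolynomial gaps. Error $d^{1/3}$ gives such a gap already between one round and two.

**Scope of the bounds.** One-bit users can simulate statistical queries, so the lower bounds also limit the number of adaptive batches of a statistical query algorithm. We do not determine the exact exponent for $r\ge3$, and we do not optimize the number of users in Theorem 2.

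### C. Prior work

**Interactivity under local constraints.** Kasiviswanathan et al. [4] separated interactive from noninteractive local learning using masked parities. Joseph, Mao and Roth [5] separated numbers of rounds using pointer chasing. Daniely and Feldman [6] and Dagan and Feldman [7] showed that learning linear classifiers needs interaction. The latter proof, like ours, matches moments.

For finite classes, agnostic learning in total variation distance is locally private hypothesis selection [8, 9]. There, a noninteractive protocol is always within a polynomial of the optimum, but a cover of the $d$-dimensional Gaussians is exponentially large. Robustness and local privacy have been studied together for univariate and discrete models [10, 11, 12]. We know of no earlier lower bound on the number of rounds for high-dimensional robust mean estimation.

**Robust statistics.** Polynomial-time robust estimation in high dimension began with Diakonikolas et al. [13] and Lai, Rao and Vempala [14]. These algorithms and their fast descendants, such as [15], are iterative. The best iteration counts we know of are logarithmic or polylogarithmic in $d$.

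Our protocols borrow the recursion on top eigenspaces from [14], the filtering of quadratic features from [13], and the final search in a small subspace from [16]. The new step combines them to take the *square root* of the dimension in a constant number of rounds.

Hiding a moment-matched distribution along a random direction is due to Diakonikolas, Kane and Stewart [17]; see also [18]. Those constructions defeat adaptive queries as well. Ours must allow each round to learn something, and must control what it learns. It does so by composing channels, each of which reveals one subspace and conceals what lies inside it.

## II. Preliminaries

We write $p(f)=\int f\,dp$, and $\|H\|$ for the total mass of the absolute value of a signed measure $H$. The letter $C$ denotes absolute constants. For subspaces $V'\subseteq V$, the orthogonal complement of $V'$ in $V$ is $V\ominus V'$, and $P_V$ is the projection onto $V$. We use three standard tail bounds:

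- for $g\sim N(0,I_m)$, $\Pr[|g|\ge\sqrt m+u]\le e^{-u^2/2}$;
- for the same $g$, $\Pr[|g|^2\le m/4]\le e^{-m/8}$;
- a coordinate of a uniform unit vector in $\mathbb R^m$ exceeds $u$ in absolute value with probability at most $2e^{-mu^2/2}$.

**Queries.** In one round, randomized response estimates $p(f)$ within $\tau$ for each of $Q$ functions $f:\mathbb R^d\to[-1,1]$. It uses $O(Q\log(Q/\zeta)/(\tau\varrho)^2)$ fresh users, one bit each, and fails with probability at most $\zeta$.

Every moment we query is a polynomial of bounded degree, restricted to a ball, with coefficients and radius at most $\mathrm{poly}(d/\varepsilon)$. We may therefore assume that every estimated vector or symmetric matrix has error at most $\varepsilon$, in Euclidean or operator norm.

**Medians.** Let $\phi$ be a real polynomial of this kind. Querying its distribution function on a grid gives a number $c$ such that both $p(\phi\le c+\varepsilon)$ and $p(\phi\ge c-\varepsilon)$ are at least $1/2-\varepsilon$. We call $c$ a median. If $\operatorname{Var}_G\phi\le\beta$ with $\beta\ge1$, Chebyshev's inequality gives $|c-G(\phi)|\le3\sqrt\beta$. If $\phi(x)=\langle u,x\rangle$ with $|u|=1$, then $|c-\langle u,\mu\rangle|=O(\varepsilon)$.

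**Overlap.** If $G(F)\ge3/4$ and $\varepsilon\le1/4$, the measure $\min(p,G)$ gives $F$ mass at least $1/2$. The triangle inequality in $L^2$ of this measure yields,  for every real $c$,
$$|c-G(\phi)|\le\sqrt2\Big(p\big((\phi-c)^2\mathbf 1_F\big)^{1/2}+(\operatorname{Var}_G\phi)^{1/2}\Big).\tag{1}$$

**Organization.** Section III constructs the masking channel. Section IV proves Theorems 1 and 2, and Section V proves Theorem 4.

## III. Masking bounds

Fix an integer $t\ge2$, a weight $w\in(0,1/2]$, a dimension $m$ and a radius $R\ge1$. Put
$$R'=50\,t^3R\sqrt m/w.$$

We first show that a little distant mass can erase the low-degree moments of any point in a ball. The device is a finite difference along a random line, as in the self-correction of polynomials [19].

**Lemma 5 (Matching moments).** *There are probability measures $A$ and $B_z$, for $z\in\mathbb R^m$ with $|z|\le R$, such that*
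$$\big[(1-w)\delta_z+wB_z\big]-\big[(1-w)\delta_0+wA\big]=H_z+E_z.$$
*Here $H_z$ annihilates all polynomials of degree less than $2t$, $\|H_z\|\le6t$, and $\|E_z\|\le40te^{-2t}$. All these measures are supported in the ball of radius $R'$.*

*Proof.* For $|i|\le t$, let $c_i=(-1)^i\binom{2t}{t+i}/\binom{2t}{t}$, so that $c_0=1$ and $|c_i|\le1$. Every polynomial $q$ of degree less than $2t$ satisfies $\sum_ic_i\,q(z+iv)=0$ for all $z$ and $v$.

Let $\sigma=16t^{3/2}R/w$, and let $g$ be a standard Gaussian vector conditioned on $|g|\le\sqrt m+2\sqrt t$. Denote the law of $z+i\sigma g$ by $\Gamma_i^z$, and define
$$H_z=(1-w)\sum_ic_i(\Gamma_i^z-\Gamma_i^0),\qquad A=\frac1{2t}\sum_{i\ne0}\Gamma_i^0,$$
$$w\tilde B_z=\sum_{i\ne0}\Big[\frac w{2t}\Gamma_i^0+(1-w)c_i(\Gamma_i^z-\Gamma_i^0)\Big].$$
The required identity holds with $\tilde B_z$ in place of $B_z$ and no error term. The claims about $H_z$ and the supports are immediate. The signed measure $\tilde B_z$ has total mass one, and it remains to bound its negative part.

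Consider one bracket. Removing the conditioning on $g$ changes it by at most $6e^{-2t}$ in norm. The likelihood ratio of $\Gamma_i^z$ to $\Gamma_i^0$ then becomes $L=e^{\theta Z-\theta^2/2}$, where $Z$ is standard normal and $\theta\le w/(16t^{3/2})$. On $|Z|\le3\sqrt t$ we have $|L-1|\le w/(2t)$, so the bracket is nonnegative there. Its negative mass is therefore at most
$$\mathbb E\big[(L+1)\mathbf 1\{|Z|>3\sqrt t\}\big]\le2\Pr[|Z|>2\sqrt t]\le4e^{-2t}.$$
Summing over the $2t$ brackets, $w\tilde B_z$ has negative mass at most $20te^{-2t}$. Let $B_z$ be the normalized positive part of $\tilde B_z$. Then $\|wB_z-w\tilde B_z\|\le40te^{-2t}$. ∎

Now let $M\ge32R'^2$, and let $U:\mathbb R^m\to\mathbb R^M$ be a uniformly random linear isometry. Note that $M\ge\max(2m,1000t)$. Write $S_U(z,a)$ for the uniform distribution on $\{x:|x|=a,\ U^\top x=z\}$. A function chosen without knowledge of $U$ sees little more than a low-degree polynomial in $z$.

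**Lemma 6 (Random subspaces).** *Fix $a>0$ and a measurable $f:\mathbb R^M\to[0,1]$. For each $U$ there is a polynomial $q_U$ of degree less than $2t$ such that, for all $|z|\le a/2$,*
$$\mathbb E_U\big|S_U(z,a)(f)-q_U(z)\big|\le2\cdot2^{-t}.$$

*Proof.* Rescale so that $a=1$. Expand $f=\sum_jf_j$ in spherical harmonics, and let $f_<=\sum_{j<2t}f_j$ and $f_>=f-f_<$.

A sample from $S_U(z,1)$ has the form $Uz+\sqrt{1-|z|^2}\,\omega$, with $\omega$ uniform on the unit sphere orthogonal to the range of $U$. Terms of odd degree in $\omega$ average to zero. Hence $q_U(z)=S_U(z,1)(f_<)$ is a polynomial of degree less than $2t$.

Draw $x,x'$ independently from $S_U(z,1)$, given $U$. Their joint law is rotation invariant, and $\langle x,x'\rangle=|z|^2+(1-|z|^2)\langle\omega,\omega'\rangle$. The Funk–Hecke formula [20] gives
$$\mathbb E_U\big[S_U(z,1)(f_>)^2\big]=\sum_{j\ge2t}\|f_j\|_2^2\ \mathbb E\,Q_j(\langle x,x'\rangle),$$
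where $Q_j$ is the Gegenbauer polynomial for $S^{M-1}$ with $Q_j(1)=1$. Laplace's formula [20] states that
$$Q_j(u)=\mathbb E\big(u+\mathrm i\sqrt{1-u^2}\,\xi\big)^j,$$
where $\xi$ is a coordinate of a uniform point on $S^{M-2}$.

The quantity raised to the power $j$ always has modulus at most $1$. At $u=\langle x,x'\rangle$, its modulus is at most $1/2$ whenever $|\langle\omega,\omega'\rangle|\le1/8$ and $|\xi|\le1/4$. These conditions fail with probability at most $4e^{-M/256}\le4^{-t}$. Since $\sum_j\|f_j\|_2^2\le1$, the sum above is at most $2\cdot4^{-t}$. The Cauchy–Schwarz inequality finishes the proof. ∎

**The masking channel.** Define a Markov kernel $K_U$ from $\mathbb R^m$ to $\mathbb R^M$. On input $z$:

1. Draw $a$ with $a^2=|z|^2+\chi^2_{M-m}$.
2. If $|z|\le R$ and $a\ge2R'$, draw $z'$ from $(1-w)\delta_z+wB_z$. Otherwise put $z'=z$.
3. Output a sample from $S_U(z',a)$.

The reference kernel $K_U^\circ$ has the same first and third steps. In the second step, it draws $z'$ from $(1-w)\delta_0+wA$ if $a\ge2R'$, and puts $z'=0$ otherwise.

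**Lemma 7 (Masking).** *Let $P$ be a distribution on $\mathbb R^m$.*

1. *If $P\ge\gamma N(\nu,I_m)$ as measures, then $K_UP\ge(1-w)\gamma N(U\nu,I_M)$.*
2. *The law of the norm under $K_UP$, and the whole distribution $K_U^\circ P$, depend on $P$ only through the law of $|z|$. The former does not depend on $U$.*
3. *If $P(|z|>R)\le2e^{-t}$, then every measurable $f:\mathbb R^M\to[0,1]$ satisfies*
$$\mathbb E_U\big|(K_UP)(f)-(K_U^\circ P)(f)\big|\le\eta:=20t\,2^{-t}.$$

*Proof.* If step 2 always put $z'=z$, the output would be $Uz$ plus a standard Gaussian vector orthogonal to the range of $U$. This gives part 1. Part 2 follows from the definitions.

For part 3, the events $|z|>R$ and $a<2R'$ have total probability at most $3e^{-t}$. Outside them, fix $z$ and $a$. The difference is then the integral of $z'\mapsto S_U(z',a)(f)$ against $H_z+E_z$. We may subtract $q_U$ in the integral against $H_z$. By Lemmas 5 and 6, the expected absolute difference is at most $12t2^{-t}+40te^{-2t}$. Adding $3e^{-t}$ gives at most $\eta$. ∎

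## IV. Interactive learning under information constraints

### A. The lower bound: Proof of Theorem 1

We compose $r$ masking channels. Put
$$w=\frac{\varepsilon}{2r},\qquad \theta=\frac1{20nr\Lambda},\qquad t=\lceil Cr\log(2nr\Lambda)\rceil,$$
with $C$ large enough that $\eta\le\theta^{r+1}$. For large $C_0$, we have $\kappa\ge3\cdot10^6\,t^7/w^2$.

Let $\Delta\ge1$. Call two distributions $P_0,P_1$ on $\mathbb R^m$ *admissible* if their norms have the same law, and this law is dominated by the sum of the norm laws of $N(0,I_m)$ and $N(\Delta e_1,I_m)$. Define
$$m_r=m,\qquad m_{j-1}=\big\lfloor\kappa\,m_j\max(\Delta^2,m_j)\big\rfloor,\qquad R_j=4\sqrt t\,\max(\Delta,\sqrt{m_j}).$$
Suppose $m_0\le d$, and increase $m_0$ to $d$. Our choice of $\kappa$ ensures that Section III applies with $(m,R,M)=(m_j,R_j,m_{j-1})$.

Draw independent isometries $U_j:\mathbb R^{m_j}\to\mathbb R^{m_{j-1}}$ and a uniform bit $b$. The users sample from
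$$p=K_{U_1}K_{U_2}\cdots K_{U_r}P_b.$$
By Lemma 7(1),
$$P_b\ge\gamma N(\nu,I)\quad\Longrightarrow\quad p\ge(1-\varepsilon/2)\,\gamma\,N(U_1\cdots U_r\nu,\,I_d).\tag{2}$$

**Proposition 8 (One subspace per round).** *For every $r$-round protocol, the transcript can be coupled with a random variable that is independent of $b$ given $U_1,\dots,U_r$, so that the two agree with probability at least $9/10$.*

*Proof.* We may fix the public coins. Let $P^{(j)}=K_{U_{j+1}}\cdots K_{U_r}P_b$ and
$$p_j=K_{U_1}\cdots K_{U_{j-1}}K_{U_j}^\circ P^{(j)}.$$
By Lemma 7(2), $p_j$ depends only on $U_1,\dots,U_j$.

Each channel adds an independent chi-square variable to the squared norm. The norm law of $P^{(j)}$ is therefore dominated by the sum of those of $N(0,I_{m_j})$ and $N(\Delta e_1,I_{m_j})$. In particular, $P^{(j)}(|z|>R_j)\le2e^{-t}$.

Pulling a $[0,1]$-valued function back through $K_{U_1}\cdots K_{U_{j-1}}$ keeps it $[0,1]$-valued. So Lemma 7(3) gives
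$$\mathbb E_{U_j}|p(f)-p_j(f)|\le\eta\tag{3}$$
for every $f:\mathbb R^d\to[0,1]$ chosen independently of $U_j$, with $b$ and the other isometries held fixed.

For the channel $W$ of user $i$ in round $j$, put $a(y)=\sup_xW(y\mid x)$ and $g_y=W(y\mid\cdot)/a(y)$. Let $f_{i,j}$ be the product of the functions $g_y$ for the messages that user $i$ has sent in rounds $1,\dots,j$, with $f_{i,0}=1$.

Condition on $b$, the isometries and the earlier rounds. The samples remain independent, and that of user $i$ has law proportional to $f_{i,j-1}\,p$. The messages of round $j$ are thus independent, and user $i$ sends $y$ with probability $\alpha_y/p(f_{i,j-1})$, where
$$\alpha_y=a(y)\,p(f_{i,j-1}g_y).$$

Define an *ideal* transcript by drawing this message with probabilities proportional to
$$\alpha'_y=a(y)\,p_j(f_{i,j-1}g_y).$$
If all the $\alpha'_y$ vanish, a fixed message is sent. By induction, the first $j-1$ ideal rounds depend only on $U_1,\dots,U_{j-1}$ and fresh randomness. Thus the ideal transcript is independent of $b$ given the isometries. Moreover, (3) shows that along the ideal transcript
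$$\mathbb E\|\alpha-\alpha'\|_1\le\Lambda\eta.\tag{4}$$

Given a common history, the real and ideal laws of a message are at total variation distance at most $\|\alpha-\alpha'\|_1/p(f_{i,j-1})$. The denominator is rarely small. Indeed, in the real process,
$$\Pr\big[p(f_{i,j})<\theta\,p(f_{i,j-1})\big]\le\sum_ya(y)\,\theta\le\Lambda\theta.$$
Except with probability $nr\Lambda\theta=1/20$, all denominators are therefore at least $\theta^r$.

Couple the two processes optimally, message by message. By (4), they ever differ with probability at most
$$\frac1{20}+nr\Lambda\eta\,\theta^{-r}\le\frac1{10}.\qquad∎$$

*Proof of Theorem 1.* Take $m=1$, $P_0=N(-\Delta,1)$ and $P_1=N(\Delta,1)$. These are admissible. We have $\kappa m_{r-1}\le(\kappa\Delta)^2$, and $\kappa m_{j-1}\le(\kappa m_j)^2$ for $j<r$. Hence $\kappa m_0\le(\kappa\Delta)^{2^r}=\kappa d$, as required.

By (2), $p$ is a valid instance with $\mu=\pm\Delta\,U_1\cdots U_re_1$, where the sign is determined by $b$. An estimate computed from the ideal transcript is at distance less than $\Delta$ from $\mu$ with probability at most $1/2$. For the real transcript, this probability is at most $3/5$. Averaging over $b$ and the isometries gives the required instance. ∎

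**Remark (Why the dimension is squared).** A typical point of $\mathbb R^m$ has norm about $\sqrt m$. Masking it takes outliers of that scale in each of $m$ directions, and hence of norm about $m$. Such outliers are inconspicuous only in dimension about $m^2$. The protocols below undo one such squaring in a constant number of rounds.

### B. Taking the square root of the dimension

From now on $\varepsilon\le1/100$, and $\delta\le1/100$ is a parameter. The first lemma is a version of the recursion in [14]. It spends a constant number of rounds and accepts a small power of the dimension as its error.

**Lemma 9 (Coarse filtering).** *Let $\phi:\mathbb R^d\to\mathbb R^N$ be a polynomial map with $\operatorname{Cov}_G\phi\preceq\beta I$, where $\beta\ge1$. Put $\lambda=C\beta N^{1/6}/\delta$. In 12 rounds one can find a set $F$ and a vector $c$ such that*
$$G(F^c)\le7\delta,\qquad|c-G(\phi)|^2\le\lambda,\qquad p\big(\langle u,\phi-G(\phi)\rangle^2\mathbf 1_F\big)\le\lambda\quad\text{for all }|u|=1.$$
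*Consequently, $|p(\phi\mathbf 1_{F'})|\le\sqrt\lambda+|G(\phi)|$ for every $F'\subseteq F$.*

*Proof.* Start with $T_0=\mathbb R^N$ and $F_0=\{|x|^2\le2d/\delta\}$, so that $G(F_0^c)\le\delta$. Let $\lambda_0=20\beta N^{1/6}/\delta$. For $i=0,\dots,5$, use two rounds as follows.

In the first round, take medians of the coordinates of $P_{T_i}\phi$ in an orthonormal basis of $T_i$. This gives $c_i\in T_i$ such that $\psi_i=P_{T_i}\phi-c_i$ satisfies $G(|\psi_i|^2)\le10\beta\dim T_i$. Put
$$F_{i+1}=F_i\cap\{|\psi_i|^2\le10\beta\dim T_i/\delta\}.$$
By Markov's inequality, this removes $G$-mass at most $\delta$.

In the second round, estimate $\Sigma_i=p(\psi_i\psi_i^\top\mathbf 1_{F_{i+1}})$. Let $T_{i+1}\subseteq T_i$ be spanned by the eigenvectors of the estimate with eigenvalue above $\lambda_0+1$. Since $\operatorname{tr}\Sigma_i\le10\beta\dim T_i/\delta$, we have
$$\dim T_{i+1}\le\frac{\dim T_i}{2N^{1/6}}.$$
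On $T_i\ominus T_{i+1}$, the quadratic form $\Sigma_i$ is at most $\lambda_0+2$.

It follows that $T_6=\{0\}$. Put $F=F_6$ and $c=\sum_iP_{T_i\ominus T_{i+1}}c_i$. Splitting a unit vector $u$ over the six blocks gives
$$p(\langle u,\phi-c\rangle^2\mathbf 1_F)\le6(\lambda_0+2).$$
Inequality (1) now bounds $\langle u,c-G(\phi)\rangle$, and the triangle inequality gives the third claim. The last claim follows by Cauchy–Schwarz. ∎

Applied to quadratic features, Lemma 9 controls the *Frobenius* norm of the error in the second moment. That leaves only a few directions in which the error is large.

**Lemma 10 (Square-root step).** *Let $V\subseteq\mathbb R^d$ have dimension $m$. In 25 rounds one can find a subspace $V'\subseteq V$, a vector $c\in V$ and a set $F$ such that $\dim V'\le C\sqrt m/\delta^2$ and $G(F^c)\le7\delta$. Moreover, every unit vector $u\in V\ominus V'$ satisfies*
$$|\langle u,c-\mu\rangle|\le C,\qquad p(\langle u,x-\mu\rangle^2\mathbf 1_F)\le C.$$

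*Proof.* Apply Lemma 9 to $P_Vx$. It returns $c$ such that $\nu=P_V\mu-c$ has $|\nu|^2\le Cm^{1/6}/\delta$.

Let $y=P_Vx-c$ and $\phi=yy^\top-I_V$, viewed as a vector with $m^2$ coordinates. Under $G$, it has mean $\nu\nu^\top$ and covariance at most $(2+4|\nu|^2)I$. A second application of Lemma 9 gives a set $F$ for which $D=p(\phi\mathbf 1_F)$ satisfies
$$\|D\|_F^2\le C\sqrt m/\delta^2.$$

Estimate $D$ in one more round. Let $V'$ be spanned by the eigenvectors of the estimate with eigenvalue above $2$. Then $D$ has at least $\dim V'$ eigenvalues above $1$, so $\dim V'\le\|D\|_F^2$.

For a unit vector $u\in V\ominus V'$, we have $u^\top Du\le3$, and hence $p(\langle u,y\rangle^2\mathbf 1_F)\le4$. Inequality (1) gives $|\langle u,\nu\rangle|\le C$, and both claims follow. ∎

Starting from $V_0=\mathbb R^d$, apply Lemma 10 $J$ times. The resulting subspaces $V_0\supseteq\dots\supseteq V_J$ satisfy
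$$\dim V_J\le C\delta^{-4}d^{2^{-J}}.\tag{5}$$

### C. The protocols: Proof of Theorem 2

**Part 1.** Coordinatewise medians give error $O(\varepsilon\sqrt d)$ in one round.

For two rounds, first estimate the mean and covariance of $p$ conditioned on $\{|x|^2\le8d\}$, a set of $G$-mass at least $3/4$. The covariance has trace at most $8d$. The span $V$ of the estimated eigenvectors with eigenvalue above $\sqrt d+1$ therefore has dimension at most $8\sqrt d$. By (1), the estimated mean has error $O(d^{1/4})$ on $V^\perp$. In the second round, medians in an orthonormal basis of $V$ give error $O(d^{1/4})$ on $V$.

**Part 2.** We may assume $r=O(\log\log d)$, since rounds can be left unused. Take $\delta=1/100$ and $J=\lfloor(r-1)/25\rfloor$. On each block $V_j\ominus V_{j+1}$, use the vector supplied by Lemma 10. On $V_J$, use one round of medians. The blocks are orthogonal, so by (5) the squared error is $O(J+d^{2^{-J}})$. The claim follows because $J+1\ge r/25$.

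**Part 3.** Let $J=\lceil\log_2\log_2d\rceil$, $\delta=\varepsilon/(30J)$ and $L=J/\varepsilon$. Part 2 leaves an error of order $\sqrt J$, which we remove by running the same argument one degree higher. Throughout, $F$ denotes the intersection of the sets retained so far. There are $2J+2$ of them in all, so $G(F^c)\le\varepsilon$.

*Step 1: linear functions.* Apply Lemma 10 $J$ times. By (5), $\dim V_J\le\mathrm{poly}(L)$. Then apply Lemma 9 to $P_{V_J}x$. Combining the $J+1$ blocks gives a vector $c$ and a number $M_1=\mathrm{poly}(L)$ such that, with $y=x-c$ and $\nu=\mu-c$,
$$|\nu|^2\le M_1,\qquad p(yy^\top\mathbf 1_F)\preceq M_1I.\tag{6}$$

*Step 2: quadratic functions.* For a symmetric matrix $A$, write $h_A=y^\top Ay-\operatorname{tr}A$. We will arrange that
$$p(h_A^2\mathbf 1_F)\le\mathrm{poly}(L)\,\|A\|_F^2\quad\text{for all symmetric }A.\tag{7}$$

Let $T$ be a space of symmetric matrices with Frobenius-orthonormal basis $A_1,\dots,A_m$. Define the features
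$$\phi_{ij}=h_{A_i}h_{A_j}-2h_{A_iA_j+A_jA_i}-2\cdot\mathbf 1\{i=j\}.$$
By Wick's formula, $\phi_{ij}=\langle A_i\otimes A_j,\mathrm{He}_4(y)\rangle$, where $\mathrm{He}_k$ is the Hermite tensor of order $k$.

Under $G$, we have $y=g+\nu$ with $g$ standard Gaussian. The tensor $\mathrm{He}_4(g+\nu)$ is the symmetrization of $\sum_k\binom4k\mathrm{He}_k(g)\otimes\nu^{\otimes(4-k)}$. Also, $\mathbb E\langle Z,\mathrm{He}_k(g)\rangle^2\le k!\,\|Z\|_F^2$ for every tensor $Z$ of order $k$. Since the $A_i\otimes A_j$ are orthonormal, every $m\times m$ matrix $B$ satisfies
$$G(\langle B,\phi\rangle^2)\le C(1+|\nu|)^8\|B\|_F^2\le\mathrm{poly}(L)\,\|B\|_F^2.$$
This bounds both the mean and the covariance of $\phi$. After applying Lemma 9 and updating $F$, the matrix $D=p(\phi\mathbf 1_F)$ therefore has $\|D\|_F^2\le\mathrm{poly}(L)\,m^{1/3}$.

Estimate $D$, and let $T'\subseteq T$ correspond to the eigenvalues above $2$. As in Lemma 10, $\dim T'\le\mathrm{poly}(L)\,m^{1/3}$. If $A=\sum_iu_iA_i$ is a unit vector in $T\ominus T'$, then $\operatorname{tr}A^2=1$, and (6) gives
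$$p(h_A^2\mathbf 1_F)=u^\top Du+4\,p(h_{A^2}\mathbf 1_F)+2\,p(F)\le5+4M_1.$$

Start with all symmetric matrices and repeat this reduction $J$ times. The remaining space has dimension $\mathrm{poly}(L)$. Apply Lemma 9 to the features $h_{A_i}$ for an orthonormal basis of that space; their mean and covariance under $G$ are bounded by $\mathrm{poly}(L)$. Shrinking $F$ preserves all earlier bounds on second moments. Summing over the $J+1$ blocks proves (7).

*Step 3: the estimate.* Let $p'$ be $p$ conditioned on $F$. Then $d_{\rm TV}(p',G)\le3\varepsilon$. By (6), (7) and Cauchy–Schwarz, the covariance $\Sigma'$ of $p'$ satisfies $\|\Sigma'-I\|_F\le\mathrm{poly}(L)$.

Estimate the mean and covariance of $p'$. Let $V$ be spanned by the estimated eigenvectors with eigenvalue above $1+2\varepsilon$. Then $\dim V\le\mathrm{poly}(L)$, and the form $\Sigma'$ is at most $1+3\varepsilon$ on $V^\perp$.

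On $V^\perp$ we use the standard stability argument [13]. Fix a unit vector $u\in V^\perp$, and put $s=\langle u,x-\mu\rangle$ and $\bar s=p'(s)$. Write $p'=G-G_-+B_+$, where $0\le G_-\le G$, $B_+\ge0$, and both $G_-$ and $B_+$ have mass at most $3\varepsilon$. Gaussian tails give
$$|G_-(s)|\le C\varepsilon\sqrt{\log(1/\varepsilon)},\qquad G_-(s^2)\le C\varepsilon\log(1/\varepsilon).$$
The variance bound then implies $B_+(s^2)\le C\varepsilon\log(1/\varepsilon)+\bar s^2$. By Cauchy–Schwarz,
$$|\bar s|\le C\varepsilon\sqrt{\log(1/\varepsilon)}+\sqrt{3\varepsilon}\,|\bar s|.$$
So the estimated mean has error $O(\varepsilon\sqrt{\log(1/\varepsilon)})$ on $V^\perp$.

On $V$, use a last round to take medians along a $1/2$-net of the unit sphere of $V$. Choose a point of $V$ that minimizes the largest discrepancy with these medians. It is within $O(\varepsilon)$ of $P_V\mu$. The net has size $5^{\dim V}=\exp(\mathrm{poly}(L))$, which is at most $d$ when $\varepsilon\ge(\log d)^{-c}$, $c$ is small and $d$ is large.

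The protocol uses $O(J)$ rounds and polynomially many queries. A union bound over the queries completes the proof. ∎

## V. Interactive testing under information constraints

The masking channel never alters the law of the norm beyond adding chi-square noise. Under the two hypotheses $\mu=0$ and $|\mu|=\Delta$, the norms have different laws, so we first spend part of the contamination on making them equal.

*Proof of Theorem 4.* Let $m=\lceil\Delta^4/\varepsilon^2\rceil$, $G_0=N(0,I_m)$ and $G_1=N(\Delta e_1,I_m)$. Denote their norm laws by $\pi_0$ and $\pi_1$.

For independent uniform unit vectors $u,u'\in\mathbb R^m$, the chi-square divergence of the rotational average of $G_1$ from $G_0$ is
$$\mathbb E\,e^{\Delta^2\langle u,u'\rangle}-1\le e^{\Delta^4/(2m)}-1\le\varepsilon^2.$$
Hence $\tau=d_{\rm TV}(\pi_0,\pi_1)\le\varepsilon/2$.

Let $B_b$ be the rotation-invariant measure whose norm has law $(\pi_{1-b}-\pi_b)_+$, and put
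$$P_b=\frac{G_b+B_b}{1+\tau}.$$
Both distributions have norm law $\max(\pi_0,\pi_1)/(1+\tau)$, so they are admissible. Also $P_b\ge(1-\varepsilon/2)G_b$.

Since $m\ge\Delta^2$ and $\kappa\ge2/\varepsilon^2$, the dimensions of Section IV-A satisfy
$$\kappa m_0\le(\kappa m)^{2^r}\le(2\kappa\Delta^4/\varepsilon^2)^{2^r}\le d.$$
By (2), the construction yields a valid instance with $\mu=0$ when $b=0$, and with $|\mu|=\Delta$ when $b=1$. By Proposition 8, no $r$-round protocol guesses $b$ with probability above $3/5$. ∎

**Remark (Is the exponent tight?).** For learning with $r\le2$, Theorems 1 and 2 give the same power of $d$. For larger $r$, they show that the optimal exponent decays geometrically, at a rate between $2^{-r}$ and $2^{-r/25}$. The exact rate remains open.

## References

[1] J. Acharya, C. L. Canonne, Y. Liu, Z. Sun, H. Tyagi. Interactive inference under information constraints. arXiv:2007.10976.

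[2] J. Acharya, C. L. Canonne, Z. Sun, H. Tyagi. Unified lower bounds for interactive high-dimensional estimation under information constraints. NeurIPS, 2023.

[3] I. Issa, A. B. Wagner, S. Kamath. An operational approach to information leakage. IEEE Trans. Inf. Theory, 2020.

[4] S. P. Kasiviswanathan, H. K. Lee, K. Nissim, S. Raskhodnikova, A. Smith. What can we learn privately? SIAM J. Comput., 2011.

[5] M. Joseph, J. Mao, A. Roth. Exponential separations in local differential privacy. SODA, 2020.

[6] A. Daniely, V. Feldman. Locally private learning without interaction requires separation. NeurIPS, 2019.

[7] Y. Dagan, V. Feldman. Interaction is necessary for distributed learning with privacy or communication constraints. STOC, 2020.

[8] S. Gopi, G. Kamath, J. Kulkarni, A. Nikolov, Z. S. Wu, H. Zhang. Locally private hypothesis selection. COLT, 2020.

[9] G. Kamath, A. F. Pour, M. Regehr, D. P. Woodruff. Query-efficient locally private hypothesis selection via the Scheffé graph. NeurIPS, 2025.

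[10] M. Li, T. B. Berrett, Y. Yu. On robustness and local differential privacy. Ann. Statist., 2023.

[11] J. Chhor, F. Sentenac. Robust estimation of discrete distributions under local differential privacy. ALT, 2023.

[12] M. Afzali, H. Ashtiani, S. Sabato. Efficient agnostic learning of univariate densities under local differential privacy. arXiv:2610.21033.

[13] I. Diakonikolas, G. Kamath, D. M. Kane, J. Li, A. Moitra, A. Stewart. Robust estimators in high dimensions without the computational intractability. FOCS, 2016.

[14] K. A. Lai, A. B. Rao, S. Vempala. Agnostic estimation of mean and covariance. FOCS, 2016.

[15] Y. Dong, S. B. Hopkins, J. Li. Quantum entropy scoring for fast robust mean estimation and improved outlier detection. NeurIPS, 2019.

[16] I. Diakonikolas, G. Kamath, D. M. Kane, J. Li, A. Moitra, A. Stewart. Robustly learning a Gaussian: Getting optimal error, efficiently. SODA, 2018.

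[17] I. Diakonikolas, D. M. Kane, A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS, 2017.

[18] I. Diakonikolas, D. M. Kane, L. Ren, Y. Sun. SQ lower bounds for non-Gaussian component analysis with weaker assumptions. NeurIPS, 2023.

[19] R. Rubinfeld, M. Sudan. Robust characterizations of polynomials with applications to program testing. SIAM J. Comput., 1996.

[20] K. Atkinson, W. Han. *Spherical Harmonics and Approximations on the Unit Sphere: An Introduction.* Springer, 2012, Chapter 2.
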